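\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Rem}{\operatorname{Rem}}

\title{SDEs with Discontinuous Drift without the Non-Parallelity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat degenerate SDEs whose drift jumps across hypersurfaces to which the noise may be tangent. If H\"ormander's condition holds and the jumps lie in the range of the diffusion coefficient, there is a unique strong solution for any position of the hypersurfaces, and the Euler--Maruyama scheme has $L^p$-order $1/(2p)$ for $p\ge1$. If the noise reaches each hypersurface after a fixed number of integrations, as in Langevin equations with a discontinuous force, the order is $\min(1/2,1/p)$. These orders hold up to an arbitrarily small loss, and no method that evaluates the Brownian motion at fixed times improves on them in general.
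\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $\sigma$ is Lipschitz and possibly degenerate, and $\mu$ is Lipschitz apart from jumps across a finite union $\Theta$ of hypersurfaces. Such equations describe diffusions controlled by threshold strategies.

For uniformly elliptic $\sigma$, strong well-posedness goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}, and rates for the Euler--Maruyama scheme are given in \cite{DGL}. Leobacher and Sz\"olgyenyi \cite{LS16} constructed a method of mean square order $1/2$ for scalar equations in which $\sigma$ is only required to be non-zero at the jumps. In \cite{LS17} they extended it to higher dimensions under the \emph{non-parallelity condition}: the normal component of $\sigma$ is bounded away from zero on $\Theta$. Under this condition the Euler--Maruyama scheme was shown to have $L^2$-order $1/4-$ in \cite{LS18}. Its order in every $L^p$ is $1/2$ for $d=1$ \cite{MY20} and at least $1/2-$ for all $d$ \cite{MRY}. See \cite{MY24} for higher order methods and lower bounds.

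Non-parallelity fails in basic situations. It fails on all of $\Theta$ for a particle under a random force and a force that jumps at some position. It also fails somewhere on every closed hypersurface when the noise is scalar and additive. One-sided Lipschitz drifts can be handled without it \cite{Gy}. The theory of regularization by noise for kinetic equations \cite{Ch,FFPV} and its numerical counterpart \cite{HLL} require about $2/3$ of a derivative in the position, in norms that exclude jumps. Uniqueness for Sobolev coefficients under bounds on the law is proved in \cite{CJ}. To our knowledge, no strong rate has been published even for $\ddot Q=\sign(Q)+\dot W$.

We remove the non-parallelity condition in two settings and determine the optimal order in both.
\begin{itemize}
\item[(A)] H\"ormander's condition holds and the jumps lie in the range of $\sigma$. Nothing is assumed about the position of $\Theta$ relative to the noise. The $L^p$-order is $1/(2p)$.
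\item[(B)] The noise reaches each hypersurface after a fixed number of integrations, and the jumps do not reach it earlier. The $L^p$-order is $\min(1/2,1/p)$. For Langevin equations with additive noise it is $\min(1,2/p)$.
\end{itemize}
Thus the order $1/2$ survives in the mean, but not in higher moments. Rare slow crossings of $\Theta$ amplify small errors, and under (A) the best possible mean square order can be arbitrarily close to $1/4$. We assume that $\sigma$ is bounded and, for the rates, that $x_0\notin\Theta$. The lower bounds do not cover adaptively chosen evaluation times.

Instead of transforming the equation, we regard the side of $\Theta$ on which the solution lies as an input signal. We then estimate the probability that the time during which two signals disagree doubles many times. The use of occupation times near $\Theta$ follows \cite{LS18,MY20}. We also borrow the lifting to a free nilpotent group from \cite{RS}, an anticoncentration principle for polynomials from \cite{Ka}, the freezing of coefficients from \cite{FP}, and the lower bound techniques of \cite{CC,MY23}.

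Section \ref{sec:ex} proves a stability estimate, and with it existence and uniqueness. Section \ref{sec:num} contains the convergence rates and the lower bounds. Section \ref{sec:examples} gives examples.

\section{Existence and uniqueness}\label{sec:ex}

Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions, and fix $T>0$. Let $\Theta$ be the union of the zero sets of $\varphi_1,\dots,\varphi_J:\R^d\to\R$. With $\sign0=1$, put
\[
\pi(x)=(\sign\varphi_i(x))_{i\le J}\in U:=\{-1,1\}^J,\qquad \mu(x)=f(x,\pi(x)).
\]
The hypersurfaces may intersect. Write $\cL^u=f(\cdot,u)\cdot\nabla+\frac12\operatorname{tr}(\sigma\sigma^\top D^2)$ for $u\in U$.

\begin{assumption}\label{ass}
The coefficient $\sigma$ is bounded and Lipschitz, the $\varphi_i\in C^2$ have bounded first and second derivatives, and $|f(x,u)-f(y,u')|\le K|x-y|+K\one_{\{u\ne u'\}}$. In addition, one of the following holds for some $\kappa>0$.
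\begin{itemize}
\item[(A)] $f(x,u)=a(x)+\sigma(x)\psi(x,u)$ with $\psi$ bounded and Lipschitz in $x$. The functions $a,\sigma,\varphi_i$ are smooth with bounded derivatives of all positive orders, and $|\nabla\varphi_i|\ge\kappa$ on $\{|\varphi_i|\le\kappa\}$. Let $A_1,\dots,A_m$ be the columns of $\sigma$ and $A_0=a-\frac12\sum_jDA_jA_j$. There are finitely many fields $Y_l$, among $A_1,\dots,A_m$ and the iterated brackets of $A_0,\dots,A_m$, with
\[
\textstyle\sum_l\langle Y_l(x),\xi\rangle^2\ge\kappa(1+|x|)^{-K}|\xi|^2\qquad\text{for all }x,\xi.
\]
\item[(B)] For each $\varphi=\varphi_i$ there are $r\ge0$ and $C^2$ functions $\varphi^0=\varphi,\varphi^1,\dots,\varphi^r$ of polynomial growth such that
\[
\sigma^\top\nabla\varphi^l=0,\qquad \cL^u\varphi^l=\varphi^{l+1}\qquad\text{for } l<r,\ u\in U,
\]
and $s:=\sigma^\top\nabla\varphi^r$ satisfies $|s|\ge\kappa$ on $\{|\varphi|\le\kappa\}$. If $r\ge1$, then $s$ is bounded and Lipschitz, and $\beta(x,u):=\cL^u\varphi^r(x)$ satisfies
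\[
|\beta(x,u)-\beta(y,u')|\le K(1+|x|+|y|)^2|x-y|+K\one_{\{u\ne u'\}}.
\]
\end{itemize}
We set $p_*=1$ under (A) and $p_*=2$ under (B).
\end{assumption}

The case $r=0$ of (B) is non-parallelity. From now on Assumption \ref{ass} is in force.

For $p>0$ let $\|Y\|_p=(\E|Y|^p)^{1/p}$, and let $\|Y\|_{p,S}$ be the same quantity conditional on $\cF_S$. Positive constants $C,c$ and exponents $N$ may change from line to line. They depend only on the equation and on the fixed exponents of the statement at hand.

A \emph{signal} is a progressively measurable $U$-valued process $u$ on $[0,T]$, continued by a fixed value after $T$. Let $X^u$ solve the Lipschitz equation
\[
dX^u_t=f(X^u_t,u_t)\,dt+\sigma(X^u_t)\,dW_t,\qquad X^u_0=x_0,
\]
and put
\[
\rho(u,u')=\int_0^T\one_{\{u_t\ne u'_t\}}dt,\qquad \res(u)=\int_0^T\one_{\{u_t\ne\pi(X^u_t)\}}dt .
\]
The solutions of \eqref{sde} on $[0,T]$ are exactly the processes $X^u$ with $\res(u)=0$. Gronwall's lemma and the usual martingale inequalities give $\P(\sup_{t\le T}|X^u_t|\ge R)\le Ce^{-cR^2}$. If $q>0$ and $u=u'$ before a stopping time $S\le T$, they also give
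\begin{equation}\label{lip}
\Big\|\sup_{S\le t\le3T}|X^u_t|\Big\|_{q,S}\le C(1+|X^u_S|),\qquad
\Big\|\sup_{t\le3T}|X^u_t-X^{u'}_t|\Big\|_{q,S}\le C\|\rho(u,u')\|_{q,S}.
\end{equation}

\begin{lemma}\label{holder}
Let $0<p<p'$. Let $I(\eps)\ge0$ be random and non-decreasing in $\eps$, with $\|I(\eps)\|_{p'}\le B\eps$ for all $\eps>0$. If $\Lambda\ge0$ has all moments, then $\|I(\Lambda\eps)\|_p\le CB\eps$, where $C$ depends only on $p,p'$ and these moments.
\end{lemma}

\begin{proof}
Apply H\"older's inequality to $I(\Lambda\eps)^p\le I(\eps)^p+\sum_{l\ge1}I(2^l\eps)^p\one_{\{\Lambda>2^{l-1}\}}$.
\end{proof}

The next proposition says that a short disagreement of two signals causes little further disagreement in the near future.

\begin{proposition}\label{key}
Let $0<p<p_*$. Let $u$ be a signal, $S\le T$ a stopping time, $0<\tau\le T$ and $\eps>0$. Put $R=1+|X^u_S|$ and $z=\varphi(X^u)$, where $\varphi$ is one of the $\varphi_i$. Then
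\begin{equation}\label{keya}
\Big\|\int_{S+\tau}^{S+2\tau}\one_{\{|z_t|\le\eps\}}dt\Big\|_{p,S}\le C\eps(R/\tau)^N .
\end{equation}
If $u'=u$ before $S$ and $\rho(u,u')\le\eps$ a.s., then $z'=\varphi(X^{u'})$ satisfies
\begin{equation}\label{keyb}
\Big\|\int_{S+\tau}^{S+2\tau}\one_{\{|z_t|\le|z_t-z'_t|\}}dt\Big\|_{p,S}\le C\eps\,\tau^{1/4}(1+R^2\tau)^N .
\end{equation}
\end{proposition}

For the proof under (A) we need a lemma on iterated integrals. Let $B$ be a continuous semimartingale in $\R^m$ with the same brackets as $W$. For a word $\alpha$ in $\{0,\dots,m\}$, let $I_\alpha(t)$ be the iterated It\^o integral of $(t,B)$, let $n_\alpha$ be the number of zeros in $\alpha$, and put $\|\alpha\|=|\alpha|+n_\alpha$.

\begin{lemma}\label{poly}
Fix $L$. There is a vector $y_t$ that is a universal polynomial in the variables $t^{-\|\alpha\|/2}I_\alpha(t)$, $|\alpha|\le L$, and such that each of these variables is a universal polynomial in $y_t$. If $B$ is a Brownian motion, then for every polynomial map $Q$ and every $e>0$,
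\[
\P\big(|Q(y_t)|<e|DQ(y_t)|\big)\le Ce ,
\]
where $C$ depends only on $m$, $L$, the degree of $Q$ and its number of components.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$, and we may pass to Stratonovich integrals. Their generating series $\mathbf S_t$, truncated at length $L$, lies in the free nilpotent group with generators $e_0,\dots,e_m$. The process $\mathbf G_t=e^{-te_0}\mathbf S_t$ lies in $\exp\mathfrak h$, where $\mathfrak h$ is the Lie ideal generated by $e_1,\dots,e_m$. Put $y_1=\log\mathbf G_1\in\mathfrak h$. The algebraic claims follow because $\exp$ and $\log$ are polynomial maps.

We have $d\mathbf G=(\mathbf Ge_0-e_0\mathbf G)\,dt+\sum_{j\ge1}\mathbf Ge_j\circ dB^j$. Left and right invariant fields commute, so the noise fields and their brackets with each other and with the drift span $\mathfrak h$. In the coordinates $\log\mathbf G$, the solution, its Jacobian and the inverse Jacobian are polynomials in iterated integrals. Hence Malliavin's proof of H\"ormander's theorem applies \cite{Ha}. It shows that $y_1$ is non-degenerate, and therefore has a density in the Schwartz class.

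The event in question implies $|Q_k|<Ce|\partial_iQ_k|$ for some $k,i$. On a line parallel to the $i$-th axis, the logarithmic derivative of $Q_k$ is a sum over its complex roots. So this inequality holds only within distance $Ce$ of a root, hence on a set of length at most $Ce$. It remains to integrate over the lines.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under (A)]
We condition on $\cF_S$, shift $S$ to $0$, and write $X=X^u$, $X'=X^{u'}$. By Girsanov's theorem, $B=W+\int\psi(X,u)\,dt$ is a Brownian motion under a measure $\P^*$, and $dX=a(X)\,dt+\sigma(X)\,dB$. Both $d\P^*/d\P$ and its inverse have bounded moments of all orders. As $p<1$ is arbitrary, H\"older's inequality allows us to work under $\P^*$.

\emph{Step 1: densities.} Under H\"ormander's condition in the form (A), the inverse Malliavin matrix of $X_t$ has $L^q$-norm at most $C(R/t)^N$ for each $q$ \cite[Corollary 3.25]{KS}. Integrate by parts \cite[Section 2.1]{Nu} along the field $\chi_0(\varphi)\nabla\varphi/|\nabla\varphi|^2$, where the cutoff $\chi_0$ is supported in $(-\kappa,\kappa)$ and equals $1$ on $[-\kappa/2,\kappa/2]$. This shows that for $F\in\mathbb D^{1,4}$ the measure $\E^*[F;z_t\in db]$ has, for $|b|\le\kappa/2$, a density
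\[
w_F(b)=\E^*[\one_{\{z_t>b\}}H],\qquad \|H\|_2\le C(R/t)^N\|F\|_{1,4}.
\]
Here Sobolev norms refer to $B$ rescaled from $[0,t]$ to $[0,1]$. Taking $F=1$ proves \eqref{keya}.

If $\tau>R^{-3/2}$, then $R$ and $1/\tau$ are bounded by powers of $R^2\tau$. So \eqref{keyb} follows from \eqref{keya}, \eqref{lip} and Lemma \ref{holder}. From now on let $\tau\le R^{-3/2}$ and $t\in[\tau,2\tau]$. By the Cauchy--Schwarz inequality there is an integer $N\ge1$, fixed for the rest of this proof, such that on $[-\kappa/2,\kappa/2]$
\begin{equation}\label{w}
\|w_F\|_{C^{1/2}}\le C\tau^{-N}\|F\|_{1,4}.
\end{equation}

\emph{Step 2: expansion.} The process $X'$ solves the same equation as $X$ with $B$ replaced by $B'=B+\zeta$, where $\dot\zeta=\psi(X',u')-\psi(X,u)$ is bounded. By \eqref{lip}, the total variation of $\zeta$ has $L^q$-norm at most $C\eps$ for every $q$. Put $L=12N+9$. The It\^o--Taylor expansion up to words of length $L$ and Lemma \ref{poly} give
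\[
z_t=P_t(y_t)+\Rem_t,\qquad z'_t=P_t(y'_t)+\Rem'_t ,
\]
with the same deterministic polynomial $P_t$ of bounded degree.

The coefficient function of a non-empty word $\alpha$ and its gradient are $O((1+|x|)^{n_\alpha})$. In the $L^q$-norms of suprema over $[0,2\tau]$, an integration against $dt$ contributes a factor $C\tau$, one against $dB$ or $dB'$ a factor $C\sqrt\tau$, and one against $d\zeta$ a factor $C\eps$. Also $R\tau\le\tau^{1/3}$. Hence the non-constant coefficients of $P_t$ are bounded. Changing one integrator, or the innermost integrand, at a time, we obtain for all $q$
\[
\|\Rem_t\|_q\le C\tau^{L/3},\quad
\Big\|\sup_{[\tau,2\tau]}|\Rem-\Rem'|\Big\|_q\le C\eps\tau^{L/3},\quad
\Big\|\sup_{[\tau,2\tau]}|y-y'|\Big\|_q\le C\eps\tau^{-1/2}.
\]
So there is $\Lambda$ with bounded moments such that $|z_t-z_t'|\le E_t(\Lambda\eps\tau^{-1/2})$ on $[\tau,2\tau]$, where
\[
E_t(e)=\sum_{j\ge1}e^j|D^jP_t(y_t)|+e\tau^{L/3}.
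\]
By Lemma \ref{holder} with $p'=1$, it remains to prove for deterministic $e>0$ that
\begin{equation}\label{small}
\P^*\big(|z_t|\le E_t(e)\big)\le Ce\log(2/\tau).
\end{equation}

\emph{Step 3: proof of \eqref{small}.} Drop the index $t$ and put $G=|\nabla P(y)|$. All $\mathbb D^{1,q}$-norms of $G$ are bounded. By Lemma \ref{poly} for $Q=D^jP$, outside an event of probability $Ce$ we have $E(e)\le Ce\max(G,\tau^N)$. Moreover $\P^*(|z|\le e\tau^N)\le Ce$ by \eqref{w}, and $\P^*(eG>\kappa/4)\le Ce$. After changing $e$ by a constant factor, it therefore suffices to bound the probability of $\{e\tau^N<|z|\le\min(eG,\kappa/4)\}$.

On this event $|z|\le2eg$ and $G\ge g$ for some $g\in\{2^l\tau^N:l\ge0\}$. Let $\chi$ be smooth with $\one_{[1,\infty)}\le\chi\le\one_{[1/2,\infty)}$, and let $w^g=w_F$ for $F=\chi(G/g)$. The probability is then at most
\[
4e\sum_g g\max_{|b|\le\kappa/4}w^g(b).
\]
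For $g\ge1/\tau$ we have $\|F\|_{1,4}\le Cg^{-N-2}$, so these terms have a bounded sum.

For each of the $O(\log(2/\tau))$ other values of $g$ we have $\|F\|_{1,4}\le C\tau^{-N}$. Put $b_0=\kappa\tau^{4N+2}/4$. Averaging over $[b-b_0,b+b_0]$ and using \eqref{w}, we get
\begin{align*}
w^g(b)&\le\frac1{2b_0}\P^*\big(|z-b|\le b_0,\ G\ge g/2\big)+C\tau\\
&\le\frac1{2b_0}\Big[\P^*\big(|P(y)-b|<5b_0G/g\big)+\P^*(|\Rem|>b_0)\Big]+C\tau\ \le\ \frac Cg .
\end{align*}
The last step uses Lemma \ref{poly} for $Q=P-b$, the bound $\|\Rem\|_q\le C\tau^{4N+3}$ with $q$ large, and $\tau<1/g$. This proves \eqref{small}.
\end{proof}

For the proof under (B) we need two lemmas. Let $r\ge1$, and let $y$ be an $r$ times differentiable process with
\begin{equation}\label{class}
dy^{(r)}=b\,dt+s\cdot dW,\qquad |s|+|b-\bar b|\le K,\qquad \big\|(\bar b,s)_{t'}-(\bar b,s)_t\big\|_{q,t}\le K_q\sqrt{t'-t}
\end{equation}
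for all $q$ and $0\le t'-t\le1$, where $\bar b$ and $s$ are continuous and adapted. Put $Z=(y,y',\dots,y^{(r)})$. In both lemmas probabilities are conditional on $\cF_0$, and constants do not depend on $Z_0$ or $\bar b_0$. Up to the values of the constants, \eqref{class} is preserved by $y\mapsto\tau^{-r-1/2}y(t+\tau\,\cdot)$ for $\tau\le3$.

\begin{lemma}\label{ball}
For $\kappa,\eta>0$, $t\in[1/2,3]$, $\eps\le1$ and $a\in\R^{r+1}$,
\[
\P(|Z_t-a|\le\eps,\ |s_t|\ge\kappa)\le C\eps^{r+1-\eta}.
\]
\end{lemma}

\begin{proof}
After subtracting a polynomial from $y$, we may assume $Z_0=0$ and $\bar b_0=0$. Then $Z_t=\int_0^tk(t-v)\,dy^{(r)}_v$ with $k(v)=(v^r/r!,\dots,v,1)$. Let $\Delta_\tau=\operatorname{diag}(\tau^{r+1/2},\dots,\tau^{1/2})$, write $\det\Delta_\tau=\tau^D$, and let $\mathbb B$ be the unit ball. For $\tau=\eps^2$, a ball of radius $\eps$ is covered by $C\eps^{r+1}\tau^{-D}$ translates of $\Delta_\tau\mathbb B$. So it suffices to bound the probability of $E=\{Z_t\in a+\Delta_\tau\mathbb B,\ |s_t|\ge\kappa\}$ by $C\tau^{D-\eta/2}$ for small $\tau$.

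Let $\alpha=(r+1/2)/(r+1)$. For an integer $n$ and $0\le l\le n$, put $\tau_l=\tau^{\alpha^{n-l}}$ and $t_l=t-\tau_l$. For $l<n$ put
\[
Z^l=\int_0^{t_l}k(t-v)\,dy^{(r)}_v+\int_{t_l}^{t_{l+1}}k(t-v)\,s_{t_l}\cdot dW_v .
\]
Then
\[
\|\Delta_{\tau_{l+1}}^{-1}(Z_t-Z^l)\|_q\le C+C\tau_l^{1/2}(\tau_l/\tau_{l+1})^{r+1/2}=2C,
\]
the two terms coming from $[t_{l+1},t]$ and $[t_l,t_{l+1}]$. Fix $\eta'>0$. Outside an event of probability $O(\tau^q)$ for every $q$, the event $E$ implies all the events
\[
E_l=\{Z^l\in a+2\tau^{-\eta'}\Delta_{\tau_{l+1}}\mathbb B,\ |s_{t_l}|\ge\kappa/2\}\in\cF_{t_{l+1}},\qquad l<n.
\]
Given $\cF_{t_l}$, the vector $Z^l$ is Gaussian with covariance at least $c|s_{t_l}|^2\Delta_{\tau_l}^2$. Hence $\P(E_l\mid\cF_{t_l})\le C\tau^{-(r+1)\eta'}(\tau_{l+1}/\tau_l)^D$. The product of these bounds is $C^n\tau^{D(1-\alpha^n)-n(r+1)\eta'}$. Now choose $n$ large and then $\eta'$ small.
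\end{proof}

\begin{lemma}\label{occ}
Let $p<2$, $\kappa,\eta>0$, and $M\ge1+|Z_0|+|\bar b_0|$. Then for all $\eps>0$,
\[
I(\eps):=\int_1^2\one_{\{|y_t|\le\eps,\,|s_t|\ge\kappa\}}dt\qquad\text{satisfies}\qquad\|I(\eps)\|_p\le CM^\eta\eps .
\]
\end{lemma}

\begin{proof}
Let $\eps\le1$, and let $\eta'>0$ denote an arbitrarily small exponent. Up to an $\cF_0$-measurable shift, $Z_t$ has bounded moments. So we may restrict $Z_t$ to a ball of radius $\eps^{-\eta'}$, cover by balls of radius $\eps$, and apply Lemma \ref{ball}. For any form $\lambda(Z)=y'+c_2y''+\dots+c_ry^{(r)}$ with bounded coefficients and any $\eps\le\eps_1\le\infty$, this gives
\begin{equation}\label{slab}
\P\big(|y_t|\le\eps,\ |\lambda(Z_t)-a|\le\eps_1,\ |s_t|\ge\kappa/2\big)\le C\eps^{1-\eta'}\min(\eps_1,1).
\end{equation}

\emph{Step 1: a second moment with a small loss.} Let $F_t=\{|y_t|\le\eps,|s_t|\ge\kappa/2\}$, let $1/2\le t<t+\tau\le3$, and put $\omega=\max(\eps,\tau^{r+1/2})$. By Taylor's formula, $y_{t+\tau}=y_t+\tau(\lambda(Z_t)-a)+\Rem$, where $\lambda$ is as above, $a$ is $\cF_0$-measurable, and $\|\Rem\|_q\le C\tau^{r+1/2}$. Up to probability $O(\eps^q)$, the event $F_t\cap F_{t+\tau}$ is thus contained in
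\[
F_t\cap\{|\lambda(Z_t)-a|\le3\eps^{-\eta'}\omega/\tau\}\in\cF_t .
\]
By \eqref{slab}, the latter event has probability at most $C\eps^{1-2\eta'}\omega/\tau$. By \eqref{slab} for the rescaled process, $\P(F_{t+\tau}\mid\cF_t)\le C\eps^{1-\eta'}/\omega$. Hence $\P(F_t\cap F_{t+\tau})\le C\eps^{2-3\eta'}/\tau$. For $\tau\le\eps$ we use $\P(F_t)\le C\eps^{1-\eta'}$ instead. After renaming $\eta'$, we find that $I_1(\eps)=\int_{1/2}^3\one_{F_t}dt$ satisfies
\begin{equation}\label{second}
\E I_1(\eps)^2\le C\eps^{2-\eta'}.
\end{equation}

\emph{Step 2: removing the loss.} Fix $p'\in(p,2)$. It suffices to prove $\P(I(\eps)>A\eps)\le CA^{-p'}$ for all large $A\ge M^\eta$. Put $\nu=A^{-2-1/\eta}$. If $\eps\ge\nu^8/4$, the bound follows from \eqref{second} with $\eta'$ small. So let $\eps<\nu^8/4$.

By Kolmogorov's criterion, the $C^{1/3}$-seminorms of $y'$ and $s$ on $[0,3]$ have expectation at most $CM$. So they are at most $1/\nu$, except with probability $CA^{-2}$. In that case, over time spans $\nu^7$, the process $y'$ varies by at most $\nu/2$ and $s$ by at most $\kappa/2$.

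Divide $[1,2]$ into cells with lengths in $[\nu^7/2,\nu^7]$. Call $t$ active if $|y_t|\le\eps$ and $|s_t|\ge\kappa$. If an active point has $|y'_t|\le\nu$, then $|y|\le2\nu^8$, $|y'|\le2\nu$ and $|s|\ge\kappa/2$ at an endpoint of its cell. By \eqref{slab}, this happens in some cell with probability at most $C\nu^{-7}\nu^{8}\nu^{1-8\eta'}\le CA^{-2}$.

Otherwise, consider a cell with an active point $t$, and put $v=|y_t'|>\nu$. Within distance $\nu^7$ of $t$, the derivative has constant sign and $v/2\le|y'|\le3v/2$. So the cell contributes at most $4\eps/v$ to $I(\eps)$, whereas the interval of length $\nu^8/v$ centred at $t$ is fully counted in $I_1(\nu^8)$. These intervals have bounded overlap. Hence $I(\eps)/\eps\le CI_1(\nu^8)/\nu^8$, and \eqref{second} applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under (B)]
We show that for $1\le p<2$,
\begin{equation}\label{keyB}
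\Big\|\int_{S+\tau}^{S+2\tau}\one_{\{|z_t|\le\eps\}}dt\Big\|_{p,S}\le C\eps\,\tau^{1/4-r}(1+R^2\tau)^{r+1}.
\end{equation}
This contains \eqref{keya}. It also gives \eqref{keyb} by Lemma \ref{holder}, because
\[
\Big\|\sup_{t\le S+2\tau}|z_t-z'_t|\Big\|_{q,S}\le C\eps\,\tau^r(1+R^2\tau).
\]
For $r=0$ the last bound follows from \eqref{lip}. For $r\ge1$ it holds because $z-z'$ is the $r$-fold integral from $S$ of
\[
\int_S^\cdot\big(\beta(X^u,u)-\beta(X^{u'},u')\big)dt+\int_S^\cdot\big(s(X^u)-s(X^{u'})\big)\cdot dW .
\]

Estimate \eqref{keyB} is trivial for $\eps>\kappa$, so let $\eps\le\kappa$. If $r=0$, apply It\^o's formula to $F(z)$, where $F'(0)=0$ and $\one_{[-\eps,\eps]}\le F''\le\one_{[-2\eps,2\eps]}$. Since $|F'|\le2\eps$, the left side of \eqref{keyB} is at most $C\eps(\sqrt\tau+R\tau)$, which suffices.

Let $r\ge1$. Take an $\cF_S$-measurable $R'\ge R$, and let $\zeta$ be the first time after $S$ at which $1+|X^u|\ge R'$. Cut $[S+\tau,S+2\tau]$ into intervals $[S'+\theta,S'+2\theta]$ of length $\theta=\tau/\lceil R'^2\tau\rceil\le R'^{-2}$. Note that $S'\ge S$. On $\{S'<\zeta\}$ put $y(t)=\theta^{-r-1/2}z(S'+\theta t)$, and continue $y$ after $\zeta$ by stopping $X^u$ in the coefficients.

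Over a rescaled time span $v\le1$, the stopped process has increments of conditional $L^q$-norm at most $C\sqrt{\theta v}$. Since $\theta R'^2\le1$, condition \eqref{class} holds with uniform constants for
\[
b=\sqrt\theta\,\beta(X^u,u),\qquad \bar b=\sqrt\theta\,\beta(X^u,u_0),\qquad s=s(X^u),
\]
where $u_0\in U$ is fixed. We may take $M=C\theta^{-N}$. By Lemma \ref{occ} with small $\eta$, each interval contributes at most $C\theta\cdot\theta^{-1/4}\cdot\eps\theta^{-r-1/2}$. Summing gives \eqref{keyB} with $R'$ in place of $R$, for the integral restricted to $t<\zeta$. Finally take $R'=2^lR$ and sum over $l$ as in Lemma \ref{holder}, using the first bound in \eqref{lip}.
\end{proof}

We can now prove the stability estimate, on which all our upper bounds rest.

\begin{proposition}\label{stab}
Let $0<p<p'<p_*$. For all signals $u,\hat u$,
\[
\|\rho(u,\hat u)\|_p+\Big\|\sup_{t\le T}|X^u_t-X^{\hat u}_t|\Big\|_p\le C\|\res(u)+\res(\hat u)\|_{p'} .
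\]
\end{proposition}

\begin{proof}
By \eqref{lip} it is enough to bound $\rho(u,\hat u)$. Put $\Gamma=\res(u)+\res(\hat u)$ and take any $\eps>\|\Gamma\|_{p'}$. Let $T_0=0$. For $k\ge1$ let $T_k$ be the first time $t\le T$ at which $\int_0^t\one_{\{u\ne\hat u\}}dv=2^k\eps$, and $T_k=\infty$ if there is none.

Let $u^i$ equal $\hat u$ before $T_i$ and $u$ afterwards, and write $X^i=X^{u^i}$. Then $X^0=X^u$, and $X^i=X^{\hat u}$ up to time $T_i$. The signals $u^i$ and $u^{i+1}$ agree before $T_i$, and $\rho(u^i,u^{i+1})\le2^{i+1}\eps$. If $t<T_k$ and $\pi(X^u_t)\ne\pi(X^{\hat u}_t)$, then $\pi(X^i_t)\ne\pi(X^{i+1}_t)$ for some $i<k$. So on $\{T_k\le T\}$,
\begin{equation}\label{tele}
2^k\eps\le\Gamma+\sum_{i<k}\int_{T_i}^{T_k}\one_{\{\pi(X^i_t)\ne\pi(X^{i+1}_t)\}}dt .
\end{equation}

Fix $p_1\in(p',p_*)$ and $\eta>0$ with $(1-\eta)p_1>p'$. Let $N$ be the exponent in \eqref{keyb} for $p_1$, and put $\gamma=2N/(N+1/4)<2$. For deterministic $R>1+|x_0|$ and $\lambda_0\ge1$, put
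\[
\lambda=\lambda_0R^\gamma,\qquad\zeta=T\wedge\inf\{t:1+|X^{\hat u}_t|\ge R\},\qquad
O_i=\int_{T_i}^Te^{-\lambda(t-T_i)/2}\one_{\{\pi(X^i_t)\ne\pi(X^{i+1}_t)\}}dt .
\]
Numbers $z,z'$ of different sign satisfy $|z|\le|z-z'|$. Summing \eqref{keyb} over $\tau=2^{-l}T$ therefore gives, on $\{T_i\le\zeta\}$,
\[
\|O_i\|_{p_1,T_i}\le C2^i\eps\,\lambda^{-1/4}(1+R^2/\lambda)^N\le C2^i\eps\,\lambda_0^{-1/4}.
\]

If $T_k\le T$ and $\Gamma\le2^{k-1}\eps$, then for some $i<k$ the $i$-th integral in \eqref{tele} is at least $c2^{-\eta(k-i)}2^k\eps$. For this $i$ we have $O_i\ge ce^{-\lambda(T_k-T_i)/2}2^{-\eta(k-i)}2^k\eps$. As $p_1<2$, it follows that
\[
e^{-\lambda T_k}\one_{\{T_k\le\zeta\}}\le\one_{\{\Gamma>2^{k-1}\eps\}}+\sum_{i<k}e^{-\lambda T_i}\one_{\{T_i\le\zeta\}}\Big(\frac{C2^{\eta(k-i)}O_i}{2^k\eps}\Big)^{p_1}.
\]
Thus $q_k=\E[e^{-\lambda T_k};T_k\le\zeta]$ satisfies
\[
q_k\le C2^{-p'k}+C\lambda_0^{-p_1/4}\sum_{i<k}2^{-(1-\eta)p_1(k-i)}q_i .
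\]
For a sufficiently large $\lambda_0$, independent of $R$, induction yields $q_k\le C2^{-p'k}$. Consequently
\[
\P(\rho(u,\hat u)\ge2^k\eps)\le Ce^{\lambda_0R^\gamma T}2^{-p'k}+Ce^{-cR^2}.
\]
Choose $R$ to be a large multiple of $\sqrt k$. Since $\gamma<2$, the right side is $2^{-p'k+o(k)}$. Hence $\|\rho(u,\hat u)\|_p\le C\eps$.
\end{proof}

\begin{theorem}\label{exist}
Under Assumption \ref{ass}, equation \eqref{sde} has a pathwise unique global strong solution for every $x_0\in\R^d$.
\end{theorem}

\begin{proof}
Uniqueness is the case of zero residuals in Proposition \ref{stab}. For existence put
\[
\ell_u(\eps)=\int_0^T\one_{\{\min_i|\varphi_i(X^u_t)|\le\eps\}}dt .
\]
By \eqref{keya} with $S=0$, we have $\ell_u(\eps)\to0$ in probability as $\eps\to0$, uniformly in $u$.

Let $\underline t$ be the last point of the grid $(T/n)\mathbb Z$ not exceeding $t$. Define recursively $u^n_t=\pi(X^{u^n}_{\underline t})$. Then $\res(u^n)\le\ell_{u^n}(C\sup_t|X^{u^n}_t-X^{u^n}_{\underline t}|)$, which is bounded and tends to $0$ in probability. By Proposition \ref{stab}, $u^n$ converges in measure to a signal $u$ adapted to $W$, and $X^{u^n}\to X^u$ uniformly in probability. Since $\ell_u(0)=0$, the map $\pi$ is continuous at $X^u_t$ for almost every $(t,\omega)$. Hence $u=\pi(X^u)$ almost everywhere. Finally, $T$ was arbitrary.
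\end{proof}

\section{Numerical scheme}\label{sec:num}

Let $\delta=T/n$ and $t_k=k\delta$. We use the plain Euler--Maruyama scheme
\[
\hat X_t=x_0+\int_0^t\mu(\hat X_{\underline v})\,dv+\int_0^t\sigma(\hat X_{\underline v})\,dW_v .
\]
A special case is the Langevin equation with constant $\gamma,\Sigma$ and a force $F$ that depends on the position only,
\begin{equation}\label{lang}
dQ_t=V_t\,dt,\qquad dV_t=(F(Q_t)-\gamma V_t)\,dt+\Sigma\,dW_t .
\end{equation}

\begin{theorem}\label{conv}
Let Assumption \ref{ass} hold, let $x_0\notin\Theta$, and put $h=\delta^{1/2}$. Then for every $\eta>0$,
\[
\Big\|\sup_{t\le T}|X_t-\hat X_t|\Big\|_p\le\begin{cases}Ch,&0<p<p_*,\\ Ch^{p_*/p-\eta},&p\ge p_*.\end{cases}
\]
For \eqref{lang}, with the $\varphi_i$ and the Lipschitz pieces of $F$ depending on the position only, the same holds with $h=\delta$.
\end{theorem}

\begin{proof}
Let $p<p_*$. We first show that for every signal $u$,
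\begin{equation}\label{ell}
\|\ell_u(\eps)\|_p\le C\eps .
\end{equation}
We may assume $\eps\le\frac12\min_i|\varphi_i(x_0)|$. Then the part of $\ell_u(\eps)$ coming from $[\tau,2\tau]$ vanishes unless $X^u$ moves a fixed distance before time $2\tau$. This has probability $O(\tau^q)$ for every $q$. H\"older's inequality and \eqref{keya} bound this part by $C\eps\tau$, and we sum over dyadic $\tau$.

Now put $\hat u_t=\pi(\hat X_{\underline t})$ and $\tilde X=X^{\hat u}$. Then $\hat X$ is the Euler--Maruyama scheme for the Lipschitz equation of $\tilde X$. The classical argument shows that $\Xi=\sup_{t\le T}|\tilde X_t-\hat X_t|$ satisfies $\|\Xi\|_q\le C\sqrt\delta$ for all $q$. By Proposition \ref{stab}, the case $p<p_*$ follows once we prove $\|\res(\hat u)\|_p\le Ch$ for all $p<p_*$.

If $\hat u_t\ne\pi(\tilde X_t)$, then one of the processes $z=\varphi_i(\tilde X)$ satisfies
\begin{equation}\label{mis}
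|z_t|\le C\Xi+|z_t-z_{\underline t}|,
\end{equation}
and so $|z_t|\le2C\Xi$ or $|z_t|\le2|z_t-z_{\underline t}|$. By \eqref{ell} and Lemma \ref{holder}, the time spent in the first case has norm at most $C\sqrt\delta$. For the second case put $w(x)=(1+|x|/\sqrt\delta)^{-2}$ and
\[
\xi_k=\int_{t_k}^{t_{k+1}}\one_{\{|z_t|\le2|z_t-z_{t_k}|\}}dt,\qquad\xi_k'=\int_{t_k}^{t_{k+1}}w(z_t)\,dt .
\]
On $\{|\tilde X_{t_k}|\le\delta^{-1/2}\}$ we have $\|z_t-z_{t_k}\|_{2,t_k}\le C\sqrt\delta$ for $t\in[t_k,t_{k+1}]$. On this event Chebyshev's inequality gives
\[
\E[\xi_k\mid\cF_{t_k}]\le C\delta\,w(z_{t_k})\le C\,\E[\xi'_k\mid\cF_{t_k}].
\]
The probability that this event fails for some $k$ is at most $Ce^{-c/\delta}$. As $0\le\xi_k,\xi_k'\le\delta$, both $\sum\xi_k$ and $\sum\xi_k'$ differ from their compensators by at most $\sqrt{T\delta}$ in $L^2$. Finally, $\sum_k\xi'_k\le C\sum_{l\ge0}4^{-l}\ell_{\hat u}(2^l\sqrt\delta)$ has norm at most $C\sqrt\delta$ by \eqref{ell}. Hence $\|\sum_k\xi_k\|_p\le C\sqrt\delta$.

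For \eqref{lang}, the increments of the position over one step are bounded by $\delta$ times the maximal velocity. The velocity enters the drift linearly, and $\sup_t|\int_0^t(W_v-W_{\underline v})\,dv|$ is $O(\delta)$ in every $L^q$. So Gronwall's lemma gives $\|\Xi\|_q\le C\delta$. The supremum of the right side of \eqref{mis} is then $O(\delta)$ in every $L^q$. By \eqref{ell} and Lemma \ref{holder}, $\|\res(\hat u)\|_p\le C\delta$.

For $p\ge p_*$, interpolate between an exponent slightly below $p_*$ and the uniform bounds on arbitrarily high moments of $X$ and $\hat X$.
\end{proof}

The loss of order for $p>p_*$ is not caused by the scheme. Let $T=1$ and
\[
e_n(p)=\inf\big\|X_1-\Phi(W_{s_1},\dots,W_{s_n})\big\|_p ,
\]
where the infimum is over all times $s_1,\dots,s_n$ and all measurable $\Phi$. Consider the equations
\begin{align}
dQ_t&=\sin^k(W^2_t)\,dW^1_t,& dZ_t&=\sign(Q_t)\,dt+dW^3_t,& (Q_0,Z_0)&=(2,0),\label{exA}\\
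dQ_t&=V_t\,dt,& dV_t&=\sign(Q_t)\,dt+(2+\vartheta\sin W_t^2)\,dW^1_t,& (Q_0,V_0)&=(1,0),\label{exB}
\end{align}
where the second component $W^2$ of $W$ is taken as a third state variable. Equation \eqref{exA} satisfies (A) for every $k\ge1$. Equation \eqref{exB} satisfies (B) with $r=1$ for $\vartheta\in\{0,1\}$, and is of the form \eqref{lang} for $\vartheta=0$.

\begin{theorem}\label{lower}
Let $p\ge1$ and $\eta>0$.
\begin{enumerate}
\item For \eqref{exA} with $k$ sufficiently large, $e_n(p)\ge c\,n^{-1/(2p)-\eta}$.
\item For \eqref{exB}, $e_n(p)\ge c\max(h,h^{2/p+\eta})$, where $h=n^{-1/2}$ if $\vartheta=1$ and $h=n^{-1}$ if $\vartheta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $e_n(p)$ is non-increasing, we may assume that $n$ is large.

\emph{Step 1: an invisible perturbation.} Add observation times, among them $1/8$ and $1/4$, so that $[0,1/4]$ is cut into at most $3n$ cells $I$ of length at most $1/n$. Let $\Pi$ be the orthogonal projection of $L^2[0,1]$ onto the functions that vanish after $1/4$ and have mean zero on each cell. Let $g_t$ be the coefficient of $dW^1_t$, so that $|g|\le3$.

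If $g$ is not constant, then $\E(g_t-g_v)^2\ge c|t-v|$ on $[1/8,1/4]$. Hence $\E\|\Pi g\|^2\ge c/n$, while $\E\|\Pi g\|^4\le C/n^2$. By the Paley--Zygmund inequality,
\begin{equation}\label{pz}
\|\Pi g\|\ge c\,n^{-1/2}\quad\text{with probability at least }c .
\end{equation}
In this case put $e=\Pi g/\|\Pi g\|$. For $\vartheta=0$ put $e=-\Pi t/\|\Pi t\|$, and note that $\|\Pi t\|^2=\sum_I|I|^3/12\ge c/n^2$.

Let $\xi=\int e\,dW^1$. Define $\tilde W$ by replacing $W^1$ with $W^1-2\xi\int_0^\cdot e\,dt$. Given $W^2$, this is an orthogonal reflection of white noise. So $\tilde W$ is a Brownian motion, and it has the same observed values as $W$. If $\tilde X$ is the solution driven by $\tilde W$, the error of any method based on these observations is at least $\frac12\|X_1-\tilde X_1\|_p$.

The processes $M=\int g\,dW^1$ and $\tilde M=\int g\,d\tilde W^1$ equal $M^0\pm\xi\int_0^\cdot ge\,dt$. Given $W^2$, the process $M^0$ is Gaussian and independent of the standard normal variable $\xi$. By Anderson's inequality, the event
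\[
\{1/6\le\xi\le1/3,\ \sup\nolimits_{t\le1/2}|M_t^0|\le1/2\}
\]
has conditional probability at least $c$. Let $E\in\cF_{1/2}$ be this event, intersected with the event in \eqref{pz} when $g$ is not constant. Then $\P(E)\ge c$. On $E$ we have $|M|,|\tilde M|\le1$ on $[0,1/2]$, so $Q$ and $\tilde Q$ stay positive there in both examples.

\emph{Step 2: equation \eqref{exA}.} On $E$ we have $Q_t-\tilde Q_t=2\xi\|\Pi g\|\ge\eps:=cn^{-1/2}$ for all $t\ge1/2$. Put $\nu=\eps^{1/(k+1)}$. Given $\cF_{1/2}$, with probability at least $c\nu$ we have both $\int_{1/2}^{5/8}g^2dt\ge c$ and $|\sin W^2|\le\nu$ on $[3/4,3/4+\nu^2]$.

Given such a path of $W^2$, the Gaussian variable $\tilde Q_{3/4}$ lies in $[-2\eps/3,-\eps/3]$ with probability at least $c\eps$. During the following time $\nu^2$, the quadratic variation of $\tilde Q$ is at most $\nu^{2k+2}=\eps^2$. So with probability at least $c$ it stays in $(-\eps,0)$, and then $\tilde Q<0<Q$ throughout this time. Therefore $\P(Z_1-\tilde Z_1\ge2\nu^2)\ge c\eps\nu$. This gives $e_n(p)\ge c\eps^{1/p+3/(k+1)}$, which proves item 1.

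\emph{Step 3: equation \eqref{exB}.} Let $D=Q-\tilde Q$. On $E$,
\[
\dot D_{1/2}=2\xi\int ge\,dt\ge0,\qquad D_{1/2}=2\xi\int(\tfrac12-t)ge\,dt\ge\eps_0:=ch .
\]
For $\vartheta=0$ the last integral equals $2\|\Pi t\|$. For $\vartheta=1$ it is at least $\|\Pi g\|/4-3/n$, as one sees by freezing $\frac12-t$ on each cell. After time $1/2$ we have $\ddot D=\sign Q-\sign\tilde Q$. So $D$ and $\dot D$ are non-decreasing, and $\ddot D=2$ whenever $-D<\tilde Q<0$. In particular $e_n(p)\ge ch$.

Fix $k$, put $\tau=1/(6k)$, $a_l=1/2+3l\tau$ and $\eps_{l+1}=2\tau\eps_l^{2/3}$. For $l<k$ let $E_l$ be the event that $\tilde Q$ spends time at least $\eps_l^{2/3}$ in $(-\eps_l,0)$ during $[a_l,a_l+2\tau]$, and that $|(\tilde Q,\tilde V)|\le3$ at time $a_{l+1}$. On $E\cap E_0\cap\dots\cap E_{k-1}$, induction gives $D_{a_l}\ge\eps_l$, and hence $D_1\ge\eps_k$.

Condition on $W^2$ and $\cF_{1/2}$, and let $\P^*$ be the Girsanov measure that removes the drift of $\tilde V$ after time $1/2$. Under $\P^*$ the pair $(\tilde Q,\tilde V)$ is a Gaussian Markov process. Its transition density over a time $t$ is at most $Ct^{-2}$, and is bounded below on bounded sets for $t\in[\tau/2,3\tau]$. Suppose that $|(\tilde Q,\tilde V)|\le3$ at time $a_l$, as is the case for $l=0$ on $E$. Write $\eps=\eps_l$.

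Let $\mathcal N$ count the points of a grid of mesh $\eps^{2/3}$ in $[a_l+\tau/2,a_l+\tau]$ at which
\[
|\tilde Q+\eps/2|\le\eps/8,\qquad|\tilde V|\le\eps^{1/3}/8 .
\]
This box has area of order $\eps^{4/3}$. Hence $\E^*\mathcal N\ge c\eps^{2/3}$ and $\E^*\mathcal N^2\le(1+C\sum_{j\ge1}j^{-2})\,\E^*\mathcal N$, so that $\P^*(\mathcal N\ge1)\ge c\eps^{2/3}$. After the first such point, with probability at least $c$ the velocity changes by at most $\eps^{1/3}/8$ during the time $\eps^{2/3}$, and then $\tilde Q$ stays in $(-\eps,0)$. The condition at $a_{l+1}$ costs another constant factor. Thus $E_l$ has conditional probability at least $c\eps_l^{2/3}$.

Since $\eps_l$ is of order $\eps_0^{(2/3)^l}$ and $\sum_{l\ge1}(2/3)^l=2$, we get $\P^*(\bigcap_lE_l)\ge c\eps_0^2$. The Girsanov density has bounded moments of all orders, so $\P(D_1\ge\eps_k)\ge c\eps_0^{2+\eta/2}$. Therefore $e_n(p)\ge c\eps_0^{2/p+\eta/2+(2/3)^k}$. Taking $k$ large proves item 2.
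\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Discontinuous forces]
Consider $dQ=V\,dt$, $dV=F(Q,V)\,dt+\Sigma(Q,V)\,dW$, with $\Sigma$ bounded, Lipschitz and uniformly elliptic. Let $F$ be piecewise Lipschitz as in Assumption \ref{ass}, with switching functions $\varphi_i(q)$. Suppose that these have bounded derivatives of orders one to three, and that $|\nabla\varphi_i|\ge\kappa$ on $\{|\varphi_i|\le\kappa\}$. Then (B) holds with
\[
r=1,\qquad\varphi^1=\nabla\varphi\cdot v,\qquad s=\Sigma^\top\nabla\varphi,\qquad\beta=v^\top D^2\varphi\,v+\nabla\varphi\cdot F .
\]
This covers Langevin dynamics for potentials with kinks, such as $|q|_1$. It also covers $\ddot Q=-\sign(Q)+\dot W$, the second order version of the first example in \cite{LS16}. Here Theorem \ref{conv} gives order $1$ for $p<2$, whereas for the first order equation no method based on fixed times exceeds the order $3/4$ \cite{MY23,MY24}.
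\end{example}

\begin{example}[Closed switching surfaces]
Let $(A,b)$ be a controllable pair, let $W$ be scalar, and let $\mathcal D$ be a bounded domain with smooth boundary. The equation
\[
dX_t=AX_t\,dt+b\big(\one_{\mathcal D}(X_t)\,dt+dW_t\big)
\]
satisfies (A). For $d\ge2$ the vector $b$ is tangent to $\partial\mathcal D$ somewhere, so non-parallelity always fails. Nevertheless there is a unique strong solution, and for $x_0\notin\partial\mathcal D$ the scheme has every $L^1$-order below $1/2$.
\end{example}

\begin{example}[The jump must not act before the noise]
The system $dZ=(\sign(Z)+Y)\,dt$, $dY=dW$ satisfies H\"ormander's condition on each side of $\{z=0\}$. However, the jump acts on $Z$ directly, and the noise only after one integration. Starting from the origin, both $Z_t=t+\int_0^tW_v\,dv$ and $Z_t=-t+\int_0^tW_v\,dv$ are solutions until $|W|$ reaches $1$. So the restrictions on the direction of the jump in (A) and (B) cannot be omitted.
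\end{example}

\begin{example}[Dividends based on averaged surplus]
We modify the insurance example of \cite{LS16} so that dividends are paid when a moving average $Y$ of the surplus exceeds the threshold $b$:
\[
dX_t=\big(\theta-K\one_{\{Y_t\ge b\}}\big)dt+\sigma\,dW_t,\qquad dY_t=\alpha(X_t-Y_t)\,dt,\qquad\alpha,\sigma>0 .
\]
The noise is parallel to the threshold everywhere. In the variables $Q=Y$ and $V=\alpha(X-Y)$ the system has the form \eqref{lang}, and the scheme commutes with this linear change of variables. So the controlled surplus exists as a unique strong solution. For $Y_0\ne b$, the scheme approximates it with order $1$ in the mean and with every order below $1$ in mean square.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{CJ} N. Champagnat, P.-E. Jabin. Strong solutions to stochastic differential equations with rough coefficients. \emph{Ann. Probab.} 46 (2018).
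\bibitem{Ch} P.-E. Chaudru de Raynal. Strong existence and uniqueness for degenerate SDE with H\"older drift. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{CC} J. M. C. Clark, R. J. Cameron. The maximum rate of convergence of discrete approximations for stochastic differential equations. In \emph{Stochastic Differential Systems}, Springer, 1980.
\bibitem{DGL} K. Dareiotis, M. Gerencs\'er, K. L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{FFPV} E. Fedrizzi, F. Flandoli, E. Priola, J. Vovelle. Regularity of stochastic kinetic equations. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{FP} N. Fournier, J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010).
\bibitem{Gy} I. Gy\"ongy. A note on Euler's approximations. \emph{Potential Anal.} 8 (1998).
\bibitem{Ha} M. Hairer. On Malliavin's proof of H\"ormander's theorem. \emph{Bull. Sci. Math.} 135 (2011).
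\bibitem{HLL} Z. Hao, K. L\^e, C. Ling. Quantitative approximation of stochastic kinetic equations: from discrete to continuum. Preprint, 2024.
\bibitem{Ka} D. M. Kane. A small PRG for polynomial threshold functions of Gaussians. \emph{Proc. FOCS}, 2011.
\bibitem{KS} S. Kusuoka, D. Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).
\bibitem{LS16} G. Leobacher, M. Sz\"olgyenyi. A numerical method for SDEs with discontinuous drift. \emph{BIT} 56 (2016).
\bibitem{LS17} G. Leobacher, M. Sz\"olgyenyi. A strong order 1/2 method for multidimensional SDEs with discontinuous drift. \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{LS18} G. Leobacher, M. Sz\"olgyenyi. Convergence of the Euler--Maruyama method for multidimensional SDEs with discontinuous drift and degenerate diffusion coefficient. \emph{Numer. Math.} 138 (2018).
\bibitem{MRY} T. M\"uller-Gronbach, C. Rauh\"ogger, L. Yaroslavtseva. On the performance of the Euler--Maruyama scheme for multidimensional SDEs with discontinuous drift coefficient. arXiv:2504.01630.
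\bibitem{MY20} T. M\"uller-Gronbach, L. Yaroslavtseva. On the performance of the Euler--Maruyama scheme for SDEs with discontinuous drift coefficient. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).
\bibitem{MY23} T. M\"uller-Gronbach, L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{MY24} T. M\"uller-Gronbach, L. Yaroslavtseva. On the complexity of strong approximation of stochastic differential equations with a non-Lipschitz drift coefficient. arXiv:2403.00637.
\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. 2nd ed., Springer, 2006.
\bibitem{RS} L. P. Rothschild, E. M. Stein. Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.} 137 (1976).
\bibitem{Ve} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39 (1981).
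\bibitem{Zv} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR Sb.} 22 (1974).
\end{thebibliography}

\end{document}
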